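\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{Remarks*}{Remarks}

\newcommand{\tra}{{}^t}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OK}{{\mathcal O}_{\K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ee}{\underline{e}}
\newcommand{\ff}{\underline{f}}

\begin{document}

\title{A direct proof of the Fischler--Rivoal measure\\ for values of $E$-functions}
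\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal have bounded from below every non-zero linear form in values of $E$-functions at an algebraic point, and deduced that no such value is a Liouville number. Their proof combines a measure of Shidlovskii with theorems of Andr\'e and Beukers. We give a short proof of their bound, with the same exponent, that needs none of these results. Siegel's method is applied once, over $\Q$, to the Taylor coefficients at the point of evaluation, which may be singular. The only Diophantine result we quote is Siegel's lemma.
\end{abstract}

\section{Introduction}

Following Siegel \cite{siegel}, we call \emph{$E$-function} a power series $\sum_{m\geq 0}a_mz^m/m!$ with coefficients in a number field that satisfies a non-trivial linear differential equation over $\Qbar(z)$, and such that the moduli of the conjugates of $a_m$ and the least common denominator of $a_0,\ldots,a_m$ are at most $m!^{o(1)}$. This includes the $E$-functions in the strict sense, for which these bounds are geometric. We regard $\Qbar$ as a subfield of $\C$. $E$-functions are entire, and they form a $\Qbar$-algebra which is stable under derivation, under $z\mapsto\alpha z$ for $\alpha\in\Qbar$, and under conjugation $f\mapsto f^\sigma$ of the coefficients.

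The classical lower bound for linear forms in their values concerns rational coefficients and a rational point which is not a singularity \cite[p.~358]{shid}.

\begin{thmx}[Shidlovskii]\label{thshid}
Let $f_1,\ldots,f_N\in\Q[[z]]$ be $E$-functions, linearly independent over $\Q(z)$, which form a solution of $Y'=AY$ with $A\in M_N(\Q(z))$. If $A$ is holomorphic at $z_0\in\Q^*$ and $\eps>0$, then $|\sum_j\lambda_jf_j(z_0)|\gg(\max_j|\lambda_j|)^{-N+1-\eps}$ for $(\lambda_j)\in\Z^N\setminus\{0\}$.
\end{thmx}

Fischler and Rivoal \cite[Theorem 1]{FR} have obtained a bound with no assumption of rationality, independence or regularity. Our aim is to give a simpler proof of it.

\begin{theo}[Fischler--Rivoal]\label{th1}
Let $\K$ be a number field, $d=[\K:\Q]$, $z_0\in\K$ and $\eps>0$. Let $f_1,\ldots,f_N\in\K[[z]]$ be $E$-functions which form a solution $\ff$ of $Y'=AY$ with $A\in M_N(\K(z))$. There is a constant $c>0$, depending only on $\eps,\K,z_0,f_1,\ldots,f_N$, such that every non-zero number $\Lambda=\sum_{j=1}^N\lambda_jf_j(z_0)$ with $\lambda_1,\ldots,\lambda_N\in\OK$ satisfies
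$$
|\Lambda|>c\,H^{-dN^d+1-\eps},
$$
where $H$ is the largest modulus of a conjugate of one of the $\lambda_j$.
\end{theo}

\begin{coro}[Fischler--Rivoal]\label{cor1}
No Liouville number is the value of an $E$-function at an algebraic point.
\end{coro}

Indeed, if $f$ satisfies an equation of order $\mu$, then Theorem~\ref{th1} applies to $1,f,\ldots,f^{(\mu-1)}$ over a suitable field $\K$. It bounds $|qf(z_0)-p|$, when non-zero, from below by a constant times a fixed power of $\max(|p|,|q|)$.

\medskip

The proof in \cite{FR} applies Theorem~\ref{thshid} to the product of the conjugates of $\sum_j\lambda_jf_j(z_0z)$, evaluated at $1$. There are two obstacles: the product might vanish at $1$, and $1$ might be a singularity. Both are overcome by adapting results of Beukers \cite{beukers}, which rest on Andr\'e's theorem \cite{andre} that the finite non-zero singularities of the minimal equation of an $E$-function are apparent.

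Adamczewski and Faverjon \cite{AF25} have since proved Corollary~\ref{cor1} without Beukers' results, through a measure of Lang's type for polynomials in values of $E$-functions; they still use Andr\'e's theorem at singular points. Very recently \cite{AF26}, they have also derived the theorems of Andr\'e and Beukers from the Siegel--Shidlovskii method. Combined with \cite{FR}, this gives a proof of Theorem~\ref{th1} without $G$-functions. That proof applies the method three times (for Andr\'e's theorem, for Beukers' theorem and for Theorem~\ref{thshid}) before the desingularization and the Galois descent of \cite{FR} begin.

We show that neither obstacle has to be removed. If the product vanishes at $1$, we use its first non-zero Taylor coefficient there, which still has $\Lambda$ as a factor. If $1$ is a singularity of a system of size $r$ over $\Q(z)$, the Taylor coefficients at $1$ of a holomorphic solution still span a $\Q$-vector space of dimension at most $r$, and Siegel's method works in that space. In this way we prove directly the following form of the case $\K=\Q$.

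\begin{prop}\label{prop1}
Let $V$ be a $\Q(z)$-vector space of finite dimension $r\geq1$, stable under derivation and spanned by $E$-functions with rational coefficients. Let $\theta_1,\ldots,\theta_M$ be values at $1$ of elements of $V$ holomorphic at $1$, and let $\eps>0$. There is a constant $c>0$ such that every non-zero number $\theta=\sum_ia_i\theta_i$ with $a_1,\ldots,a_M\in\Z$ satisfies
$$
|\theta|>c\,\big(\max_i|a_i|\big)^{-r+1-\eps}.
$$
\end{prop}

\begin{Remarks*}
-- The product of conjugates is the idea of Fischler and Rivoal. We expand it in monomials, as they do in \cite[\S3]{FR} when the $\lambda_j$ are rational integers.

-- The auxiliary function and the final determinant are Siegel's. Lemma~\ref{lemzero} is a variant of Shidlovskii's lemma, and its proof is a shortened form of the classical one (see \cite[Chapter~3]{shid} or \cite[Chapter~11]{baker}).

-- The closest work is \cite{AF26}, where Siegel's method is already carried out at a singular point, in order to prove Andr\'e's theorem. There the derivatives of the functions are adjoined as new coordinates, and the relations between them as new rows of a larger matrix. The recurrence \eqref{eqrec} below plays the part of these relations. We stay in a space of dimension at most $r$, so that the measure, with its sharp exponent, comes out at once.
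\end{Remarks*}

Three lemmas are proved in \S\ref{sec2}. We deduce Proposition~\ref{prop1} and Theorem~\ref{th1} from them in \S\ref{sec3}. The short \S\ref{sec4}, on which nothing else depends, relates the proof to Andr\'e's theorem.

\section{Main tools}\label{sec2}

Let $V$ be as in Proposition~\ref{prop1}. We fix a basis $\ee=\tra(e_1,\ldots,e_r)$ of $V$ made of $E$-functions with rational coefficients. Then $\ee'=B\ee$ for some $B\in M_r(\Q(z))$, which may have a pole at $1$. We write $[g]_k=g^{(k)}(1)/k!$ and let
$$
W=\operatorname{Span}_\Q\big\{[e_j]_k\ :\ 1\leq j\leq r,\ k\geq0\big\}\subset\C .
$$
Since $\Q(z)\subset\Q((z-1))$, we have $g(1)\in W$ for every $g\in V$ holomorphic at $1$.

Two elementary facts will each be used twice.
\begin{itemize}
\item[$(a)$] In a finite-dimensional space of entire functions, the non-zero elements have bounded order of vanishing at a given point. Indeed, functions with distinct orders are linearly independent.
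\item[$(b)$] Let $F=\Q((z-b))$ with $b\in\Q$. A non-zero $F$-subspace of $F^m$ which is stable under coordinatewise derivation contains a non-zero vector of $\Q^m$. Indeed, take in it a non-zero vector of minimal support, scaled so that one coordinate is $1$. Its derivative has smaller support, hence is zero.
\end{itemize}

\subsection{Taylor coefficients at $1$}

\begin{lem}\label{lemW}
The space $W$ has a basis $\xi_1,\ldots,\xi_s$ over $\Q$ with $1\leq s\leq r$. Put $\Gamma=\Z\xi_1\oplus\cdots\oplus\Z\xi_s$, and denote by $\|w\|$ the largest modulus of the coordinates of $w\in W$ in this basis. There is a constant $C$ such that, for every integer $\kappa\geq2$, some positive integer $q\leq\kappa^{C\kappa}$ satisfies
$$
q\,[e_j]_k\in\Gamma\quad\text{and}\quad\|q\,[e_j]_k\|\leq\kappa^{C\kappa}\qquad(1\leq j\leq r,\ 0\leq k\leq\kappa).
$$
\end{lem}

\begin{proof}
As $V$ is finite-dimensional, each $e_j$ satisfies a non-trivial linear differential equation with coefficients in $\Z[z]$. Expanding it in powers of $z-1$ gives, for $u_k=[e_j]_k$, a recurrence
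\begin{equation}\label{eqrec}
p_0(k)u_k=p_1(k)u_{k-1}+\cdots+p_\ell(k)u_{k-\ell}\qquad(k\geq k_0),
\end{equation}
where $p_i\in\Z[X]$, $k_0\geq\ell$, and $p_0(k)\neq0$ for $k\geq k_0$. So $W$ is spanned by finitely many of the $[e_j]_k$, and has finite dimension $s\geq1$. By \eqref{eqrec}, adjoining $u_k$ to $u_0,\ldots,u_{k-1}$ multiplies both the common denominator and the largest modulus of their coordinates by at most a fixed polynomial in $k$. This proves the estimates.

It remains to show that $s\leq r$. Let $F=\Q((z-1))$, and write the Taylor expansion of $\ee$ at $1$ as
\begin{equation}\label{eqY}
\ee=\xi_1Y_1+\cdots+\xi_sY_s\quad\text{with}\quad Y_i\in\Q[[z-1]]^r .
\end{equation}
Since $B\in M_r(F)$ and the $\xi_i$ are linearly independent over $\Q$, we have $Y_i'=BY_i$ for each $i$. Hence the space of all $x\in F^s$ such that $\sum_ix_iY_i=0$ is stable under derivation. If such an $x$ lies in $\Q^s$, the linear form $\xi_i\mapsto x_i$ on $W$ vanishes on every $[e_j]_k$, so that $x=0$. By $(b)$, the vectors $Y_1,\ldots,Y_s\in F^r$ are linearly independent over $F$, and $s\leq r$.
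\end{proof}

\subsection{A zero estimate}

\begin{lem}\label{lemzero}
There is a constant $c_0$, depending only on $\ee$, with the following property. Let $P\in\Q[z]^r$ be a non-zero row vector of degree at most $n$, and let $R=P\ee$. If $\ord_0R\geq rn-t$ with $0\leq t<n-c_0$, then the numbers $[R]_k$ with $0\leq k\leq t+c_0$ span $W$.
\end{lem}

\begin{proof}
Fix a non-zero $T\in\Q[z]$ such that $TB$ has polynomial entries. For a row vector $v$ put $Dv=T(v'+vB)$, so that $(Dv)\ee=T(v\ee)'$. The rows $P,DP,\ldots,D^{r-1}P$ are polynomial, of degree at most $n+O(1)$. Their span $U\subset\Q(z)^r$ is stable under $D$, because some $D^kP$ with $k\leq r$ is a combination of the previous ones. Let $\rho=\dim U$, and let $\Delta\in\Q[z]$ be a non-zero minor of size $\rho$ of the matrix with these rows. For $v\in U\cap\Q[z]^r$, Cramer's rule makes $\Delta v$ a $\Q[z]$-linear combination of the rows, whence
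\begin{equation}\label{eqcramer}
\Delta\cdot v\ee\ \in\ \Q[z]R+\Q[z]R'+\cdots+\Q[z]R^{(r-1)} .
\end{equation}

We claim that $U$ contains a non-zero polynomial vector $v_0$ of degree bounded independently of $P$ and $n$. Fix $b\in\Q$ which is not a pole of $B$, let $F=\Q((z-b))$, and let $Z\in{\rm GL}_r(F)$ be the power series solution of $Z'=-ZB$ with $Z(b)=I_r$. Write, once and for all, $Z=\sum_i\psi_iZ_i$ with finitely many $Z_i\in M_r(\Q[z])$ and with $\psi_i\in F$ linearly independent over $\Q(z)$. Since $D(xZ)=Tx'Z$, the non-zero space of rows $x\in F^r$ such that $xZ$ lies in the $F$-span of $U$ is stable under derivation. By $(b)$ it contains some $x\in\Q^r\setminus\{0\}$. Every $\Q(z)$-linear equation that holds on $U$ is then satisfied by $xZ=\sum_i\psi_i\,xZ_i$, and therefore by each $xZ_i$. So the vectors $xZ_i$ belong to $U$. One of them is non-zero, and we take it as $v_0$.

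The function $v_0\ee$ is non-zero and lies in a fixed finite-dimensional space, so its order at $0$ is bounded by $(a)$. Using \eqref{eqcramer} with $v=v_0$, we find a constant $c_1$ such that $\ord_0\Delta\geq rn-t-c_1$ and $\deg\Delta\leq\rho n+c_1$. Thus
$$
0\leq\ord_1\Delta\leq\deg\Delta-\ord_0\Delta\leq(\rho-r)n+t+2c_1 .
$$
If $t<n-2c_1$, this forces $\rho=r$ and $\ord_1\Delta\leq t+2c_1$. Then \eqref{eqcramer} applies to the unit vectors: each $e_j$ is a combination of $R,\ldots,R^{(r-1)}$ with coefficients in $\Q(z)$ that have poles of order at most $t+2c_1$ at $1$. Consequently $[e_j]_h$ is a $\Q$-linear combination of the $[R]_k$ with $k\leq h+t+2c_1+r$, and these belong to $W$. By Lemma~\ref{lemW}, there is an $h_0$ such that the $[e_j]_h$ with $h\leq h_0$ span $W$. We take $c_0=h_0+2c_1+r$.
\end{proof}

\subsection{Siegel's construction}

We use Siegel's lemma in the following form \cite[Chapter~2, Lemma~1]{baker}: a system of $L\geq1$ homogeneous linear equations in $L'>L$ unknowns, with integer coefficients of modulus at most $X\geq1$, has a non-zero integer solution with entries of modulus at most $(L'X)^{L/(L'-L)}$.

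\begin{lem}\label{lemsmall}
Let $\delta>0$. For every sufficiently large $n$, the space $W$ is spanned by elements $w\in\Gamma$ such that
\begin{equation}\label{eqsmall}
\|w\|\leq n!^{1+\delta}\quad\text{and}\quad|w|\leq n!^{1-r+\delta}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$ and let $L=\lceil(r-\eta)n\rceil$. Write $e_j=\sum_ma_{j,m}z^m/m!$, and put $P_j=n!\sum_{i=0}^nx_{i,j}z^i/i!\in\Z[z]$ with unknown integers $x_{i,j}$. Then
$$
R=\sum_{j=1}^rP_je_j=n!\sum_{m\geq0}b_m\frac{z^m}{m!},\qquad b_m=\sum_{j=1}^r\sum_{i=0}^{\min(m,n)}\binom mi a_{j,m-i}\,x_{i,j}.
$$
Once denominators are cleared, the equations $b_0=\cdots=b_{L-1}=0$ have integer coefficients of modulus at most $n!^{o(1)}$. There are $L'=r(n+1)$ unknowns and $L/(L'-L)\leq r/\eta$, so Siegel's lemma gives a non-zero solution with $|x_{i,j}|\leq n!^{o(1)}$. The integers $[P_j]_h$ are then at most $n!^{1+o(1)}$ in modulus, and $|b_m|\leq n!^{o(1)}m!^{o(1)}$ for $m\geq L$. By Cauchy's inequality we have, for every $k$,
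$$
|[R]_k|\leq\max_{|z|\leq2}|R(z)|\leq n!^{1+o(1)}\sum_{m\geq L}m!^{-1+o(1)}\leq n!^{1-r+\eta+o(1)} .
$$

Let $\kappa=\lfloor\eta n+c_0\rfloor$, so that $\kappa^{C\kappa}=n!^{C\eta+o(1)}$, and let $q$ be given by Lemma~\ref{lemW}. For large $n$, Lemma~\ref{lemzero} with $t=\eta n$ shows that $W$ is spanned by the numbers
$$
w_k=q\,[R]_k=\sum_{j=1}^r\sum_{h=0}^k[P_j]_{k-h}\cdot q\,[e_j]_h\in\Gamma\qquad(0\leq k\leq\kappa).
$$
They satisfy $\|w_k\|\leq n!^{1+C\eta+o(1)}$ and $|w_k|\leq n!^{1-r+(C+1)\eta+o(1)}$. As $C$ does not depend on $\eta$, we may choose $\eta$ so that $(C+1)\eta<\delta$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec3}

We first prove Proposition~\ref{prop1}, and then pass to an arbitrary number field. The constants implied by $\ll$ and $\gg$ never depend on the coefficients $a_i$ or $\lambda_j$.

\bigskip

\noindent{\bf Step 1}. The numbers $\theta_i$ of Proposition~\ref{prop1} lie in $W$. After multiplying them by a fixed positive integer, we may assume that they lie in $\Gamma$. Then $\theta\in\Gamma\setminus\{0\}$ and $\|\theta\|\ll\max_i|a_i|$, so it is enough to prove that $|\theta|\gg\|\theta\|^{-r+1-\eps}$.

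Fix $\delta\in(0,\frac1{2r})$, and let $n_0\geq1$ be such that Lemma~\ref{lemsmall} holds for $n\geq n_0$. For such an $n$, complete $\theta$ to a basis $\theta,w_2,\ldots,w_s$ of $W$ with elements of $\Gamma$ that satisfy \eqref{eqsmall}. The matrix whose rows are their coordinates has a non-zero integer determinant. Replace its first column by the combination of all columns with coefficients $\xi_1,\ldots,\xi_s$. This multiplies the determinant by $\xi_1$, and the new column is $\tra(\theta,w_2,\ldots,w_s)$. Expanding along it and using $s\leq r$, we obtain
\begin{align*}
|\xi_1|&\leq s!\,\Big(|\theta|\,n!^{(s-1)(1+\delta)}+\|\theta\|\,n!^{(s-2)(1+\delta)+1-r+\delta}\Big)\\
&\leq r!\,\Big(|\theta|\,n!^{r-1+r\delta}+\|\theta\|\,n!^{-1+r\delta}\Big).
\end{align*}
Take the least $n\geq n_0$ such that $r!\,\|\theta\|\,n!^{-1+r\delta}\leq|\xi_1|/2$. By minimality, $n!^{1-2r\delta}\ll(n-1)!^{1-r\delta}\ll\|\theta\|$. Therefore
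$$
|\theta|\gg n!^{-(r-1+r\delta)}\gg\|\theta\|^{-(r-1+r\delta)/(1-2r\delta)},
$$
and Proposition~\ref{prop1} follows on taking $\delta$ small enough.

\bigskip

\noindent{\bf Step 2}. In Theorem~\ref{th1} we may assume that $z_0=1$. Indeed, the functions $f_j(z_0z)$ satisfy the system with matrix $z_0A(z_0z)$ if $z_0\neq0$, and with matrix $0$ if $z_0=0$.

Let $\omega_1,\ldots,\omega_d$ be a $\Z$-basis of $\OK$, and let $g_1,\ldots,g_{dN}$ be the products $\omega_if_j$. With $\sigma$ running through the $d$ embeddings of $\K$ in $\C$, define $E$-functions $\varphi_\nu$ by the polynomial identity
$$
\prod_\sigma\Big(\sum_{i=1}^{dN}X_i\,g_i^\sigma(z)\Big)=\sum_{\nu}X^\nu\varphi_\nu(z),
$$
where $X^\nu$ runs through the monomials of degree $d$ in $X_1,\ldots,X_{dN}$. Since $\Gal(\Qbar/\Q)$ permutes the factors on the left, the $\varphi_\nu$ have rational coefficients.

Let $V$ be the $\Q(z)$-span of the $\varphi_\nu$ and of all their derivatives. The $\C(z)$-span of the $N^d$ products $\prod_\sigma f_{j_\sigma}^\sigma$ contains the $\varphi_\nu$, and it is stable under derivation because $(\ff^\sigma)'=A^\sigma\ff^\sigma$. So it contains $V$. Now series with rational coefficients that are linearly independent over $\Q(z)$ remain so over $\C(z)$, as one sees by writing the coefficients of a polynomial relation in a $\Q$-basis of their span. Hence $r=\dim V\leq N^d$.

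Suppose that $\Lambda\neq0$; in particular $H\geq1$. We have $g:=\sum_j\lambda_jf_j=\sum_ix_ig_i$ with integers $x_i$ such that $|x_i|\ll H$. Put
$$
h=\prod_{\sigma\neq\Id}g^\sigma,\qquad G=gh=\sum_\nu x^\nu\varphi_\nu .
$$
Since $g(1)=\Lambda\neq0$, no $g^\sigma$ is the zero series, and $G$ and $h$ have the same finite order $m\geq0$ at $1$. Thus $r\geq1$ and
\begin{equation}\label{eqkey}
0\neq\Lambda\,[h]_m=[G]_m=\sum_\nu x^\nu\,[\varphi_\nu]_m .
\end{equation}
By $(a)$, applied to the $\C$-span of the $\varphi_\nu$, we have $m\leq m_0$ with $m_0$ independent of the $\lambda_j$. We apply Proposition~\ref{prop1}, with $\eps/d$ in place of $\eps$, to the finite family of numbers $[\varphi_\nu]_k$ with $k\leq m_0$. As $|x^\nu|\ll H^d$, it gives
$$
|[G]_m|\gg H^{-d(r-1)-\eps}\geq H^{-dN^d+d-\eps}.
$$
On the other hand, $|[h]_m|\leq\max_{|z|\leq2}|h(z)|\ll H^{d-1}$ by Cauchy's inequality. Eq.~\eqref{eqkey} now yields $|\Lambda|\gg H^{-dN^d+1-\eps}$, which is Theorem~\ref{th1}. \qed

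\section{A link with Andr\'e's theorem}\label{sec4}

Only the inequality $s\leq r$ was needed above, but in fact $s=r$. To see this, apply the determinant argument of Step~1 to a basis of $W$ made entirely of elements of $\Gamma$ that satisfy \eqref{eqsmall}. It gives $|\xi_1|\leq s!\,n!^{s-r+s\delta}$ for all large $n$, which is impossible if $s<r$ and $\delta<1/r$. The vectors $Y_i$ of \eqref{eqY} therefore form a full basis of solutions of $Y'=BY$ in $\Q[[z-1]]^r$. This is the formal counterpart, over $\Q$, of the theorem on apparent singularities proved in \cite{andre} and again in \cite{AF26}. The proof in \cite{FR} depends on that theorem, whereas here its formal version and the measure follow from the same construction.

\bigskip

\noindent Keywords: $E$-functions, linear independence measures, Liouville numbers, Siegel's method.

\medskip

\noindent MSC 2020: 11J82 (Primary), 11J91 (Secondary).

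\end{document}
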